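# Halfspace depth determines log-concave distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every log-concave probability measure on $\mathbb R^d$ is determined by its halfspace depth among all Borel probability measures. No symmetry or smoothness is assumed. The same holds for $C^1$ densities with regular light tails, including all finite Gaussian mixtures. In contrast, a density with a polynomial lower bound is never determined by its depth unless it is halfspace symmetric. Thus an asymmetric smooth density with regular tails is determined if and only if all its moments are finite. Some regularity is necessary: we construct distinct Schwartz densities, and distinct compactly supported densities, with the same depth.

## 1. Introduction

All halfspaces are closed. Tukey's halfspace depth [21] of a finite Borel measure $\mu$ on $\mathbb R^d$ is
$$D_\mu(x)=\inf\{\mu(H): H\text{ is a halfspace containing }x\}.$$
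Its upper level sets are the multivariate analogues of quantiles. For the uniform distribution on a convex body they are the convex floating bodies [15]. Call a probability measure $\mu$ **determined** if no other Borel probability measure has the same depth function.

Which distributions are determined? This *characterization problem* asks whether depth-based inference loses information. Nagy [12] calls it "perhaps the most fundamental problem in the theory of data depth". It is also the uniqueness part of the problem of inverting the depth, discussed by Nagy and Dvořák when they introduced illumination depth [14, §2].

### Previous results

Positive results are known for empirical, finitely atomic and discrete measures [20, 9, 5]. Kong and Zuo [8] treated distributions all of whose depth contours are smooth. Nagy, Schütt and Werner [15] gave a criterion requiring the existence of all Dupin floating bodies, a property of centrally symmetric log-concave measures [11, 2]; see, however, Remark 12 below. These last two conditions concern only *halfspace symmetric* distributions, those with $\max D_\mu\ge 1/2$. They exclude even the uniform distribution on a triangle. Difficulties with some broader earlier claims are discussed in [13].

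Nagy [12, 13] disproved the general characterization conjecture using distributions without a finite mean. Describing the determined distributions is stated as an open problem in [12] and [10].

### New results

Throughout, $d\ge2$. Let $\mathcal L$ be the class of probability measures with a log-concave density. Let $\mathcal S$ be the class of probability measures with all moments finite and a density $f\in C^1(\mathbb R^d)$ such that:

- the set $\Omega=\{f>0\}$ is convex, and $f+|\nabla f|=O(|x|^{-d-3})$;
- for some $x_0\in\Omega$ and some compact $K\subset\Omega$,
$$(x-x_0)\cdot\nabla f(x)+(d+1)f(x)<0\qquad(x\in\Omega\setminus K).$$

The class $\mathcal S$ contains all finite mixtures of nondegenerate Gaussians. It also contains the law of any bounded random vector plus independent nondegenerate Gaussian noise.

**Theorem 1.** *Every log-concave probability measure, and every measure in $\mathcal S$, is determined. Moreover, let $\mu\in\mathcal L\cup\mathcal S$, and let $\nu,\nu_n$ be arbitrary Borel probability measures.*

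*(a) If $0<\beta\le1$ and $\min(D_\nu,\beta)=\min(D_\mu,\beta)$, then $\nu$ and $\mu$ have the same restriction to $\{D_\mu<\beta\}$.*

*(b) $D_{\nu_n}\to D_\mu$ uniformly if and only if $\nu_n\to\mu$ weakly.*

In particular, a goodness-of-fit test for such a $\mu$ based on the uniform distance between depth functions is consistent against every alternative.

**Theorem 2.** *Suppose $\mu$ has a density $f\ge c(1+|x|)^{-N}$ for some $c,N>0$. If $\mu$ is not halfspace symmetric, then it is not determined.*

Together these theorems give two sharp thresholds.

**Corollary 3.** *(a) Let $f$ be a positive $C^1$ density that is not halfspace symmetric. Suppose $\nabla\log f$ grows at most polynomially and $-x\cdot\nabla\log f(x)$ has a limit in $[0,\infty]$ as $|x|\to\infty$. Then $f$ is determined if and only if all its moments are finite.*

*(b) All $s$-concave probability measures, in the sense of Borell [3], are determined if and only if $s\ge0$. For every $s<0$ there are two distinct $s$-concave probability measures with the same depth.*

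Light tails alone do not suffice.

**Theorem 4.** *In every dimension $d\ge2$ there exist:*

*(a) two distinct positive Schwartz probability densities with the same depth;*

*(b) two distinct compactly supported probability densities with the same depth.*

We do not classify all measures. For instance, the densities in (b) are unbounded, and we do not know whether bounded ones exist.

**The idea.** Without symmetry, the depth directly records the masses of only some halfspaces. We show that nevertheless *every convex body in the support of $\mu$ has a supporting halfspace near which all masses are recorded*. We apply this to the convex hull of the support of $\mu-\nu$ and contradict a local support theorem for the Radon transform.

## 2. Reduction to a geometric statement

In §§2–5, $\mu\in\mathcal L\cup\mathcal S$ has density $f$. We write $D=D_\mu$ and $\Omega=\operatorname{int}\{f>0\}$. Log-concave densities are taken upper semicontinuous; they satisfy $f\le Ce^{-c|x|}$. Integrals over hyperplanes are with respect to $\mathcal H^{d-1}$.

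Halfspaces $H(u,t)=\{x:u\cdot x\ge t\}$ are topologized by $(u,t)\in S^{d-1}\times\mathbb R$. The mass $\mu(H)$ is continuous in $H$. Hence $D$ is continuous, its defining infimum is attained, and $\{D>0\}=\Omega$. A convex body $S$ is a compact convex set with nonempty interior, and $h_S$ is its support function.

Call $H$ **exposed** if there is $g\in\partial H\cap\Omega$ such that every other halfspace with $g$ on its boundary has strictly larger $\mu$-mass. Call $H$ **visible** if it is exposed or $\mu(H)=0$. Let $\mathcal V$ be the *interior* of the set of visible halfspaces.

The centerpoint theorem [16] says that every finite measure has a point of depth at least $1/(d+1)$ times its total mass. Applied to $\nu|_H$, it gives
$$\nu(H)\le(d+1)\sup_H D_\nu.\tag{1}$$

**Lemma 5.** *Suppose $\nu_n\to\nu$ weakly and $\min(D_{\nu_n},\beta)\to\min(D,\beta)$ uniformly. Then $\operatorname{supp}\nu\subset\overline\Omega$, and $\nu(H)=\mu(H)$ whenever $H\in\mathcal V$ and $\mu(H)<\beta$.*

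*Proof.* It suffices to show that each visible $H$ with $\mu(H)<\beta$ satisfies
$$\nu(\operatorname{int}H)\le\mu(H)\le\nu(H).$$
Indeed, the null halfspaces then give the assertion on the support. For $H\in\mathcal V$, we can also apply the first inequality to slightly larger parallel halfspaces.

If $\mu(H)=0$, then $D=0$ on $H$. By (1), $\nu_n(H)\to0$, so $\nu(\operatorname{int}H)=0$.

Now let $H=H(u,u\cdot g)$ be exposed at $g$. Then $D_{\nu_n}(g)\to D(g)=\mu(H)$, so $\nu(H)\ge\limsup\nu_n(H)\ge\mu(H)$. Choose $H_n=H(u_n,u_n\cdot g)$ with $\nu_n(H_n)\to D(g)$. Along a subsequence, $u_n\to u_*$. It follows that
$$D(y)\le D(g)\quad\text{whenever }u_*\cdot(y-g)>0.$$

Suppose $u_*\ne u$, and choose $v$ with $u_*\cdot v>0>u\cdot v$. Consider halfspaces with $g+\varepsilon v$ on their boundary. Those with normal near $u$ contain $g$ in their interior, so they have mass greater than $D(g)$. For small $\varepsilon>0$ so do all the others, by compactness and exposedness. Thus $D(g+\varepsilon v)>D(g)$, a contradiction.

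Hence $H_n\to H$. Each compact subset of $\operatorname{int}H$ eventually lies in $H_n$, so $\nu(\operatorname{int}H)\le\lim\nu_n(H_n)=\mu(H)$. ∎

The next proposition is proved in §§3–5.

**Proposition 6.** *(A) There is $R$ such that $H(u,t)\in\mathcal V$ for all $u$ and all $t>R$.*

*(B) If $S\subset\overline\Omega$ is a convex body and $\min_SD<\beta$, then some halfspace $H(u,h_S(u))$ belongs to $\mathcal V$ and has mass less than $\beta$.*

*Proof of Theorem 1.* (a) Put $\sigma=\mu-\nu$. By Lemma 5, applied to a constant sequence, and by (A), $\sigma(H(u,t))=0$ for all $u$ and all $t$ beyond some fixed value. In particular, $\nu$ has all moments finite.

Helgason's support theorem [7, Ch. I, Theorem 2.6] states: if a continuous function is $O(|x|^{-k})$ for every $k$ and integrates to zero over every hyperplane missing a closed ball, then it vanishes outside that ball. Applying this to mollifications of $\sigma$ shows that $\sigma$ has compact support.

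Suppose $\operatorname{supp}\sigma$ meets $\{D<\beta\}$, and put $S=\operatorname{conv}\operatorname{supp}\sigma\subset\overline\Omega$. If $S$ had empty interior, then $\sigma=-\nu|_S$, which is impossible for a nonzero signed measure of total mass zero. So (B) applies.

Choose coordinates $x=(y,z)\in\mathbb R^{d-1}\times\mathbb R$ in which the resulting halfspace is $\{z\ge0\}$. For some $r>0$ and all small $v$,
$$\sigma\{z-v\cdot y\ge t\}=0\qquad\text{for all }t>-r.$$
For $|t|<r$ this follows from Lemma 5, and for $t\ge r$ the halfspace misses $S$.

We now use the moment argument behind Strichartz's local support theorem [19]. For smooth $\psi$ supported in $(-r,\infty)$, we have $\int\psi(z-v\cdot y)\,d\sigma=0$ for small $v$. Differentiating at $v=0$ gives
$$\int y^\gamma\psi^{(|\gamma|)}(z)\,d\sigma=0$$
for every multi-index $\gamma$. Here $\psi^{(|\gamma|)}$ can be any function in $C_c^\infty(-r,\infty)$. By Weierstrass approximation, $\sigma$ vanishes on $\{z>-r\}$. But the supporting hyperplane $\{z=0\}$ meets $\operatorname{supp}\sigma$. This contradiction proves (a). Taking $\beta=1$ shows that $\mu$ is determined.

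(b) If the depths converge uniformly, (1) gives $\limsup\nu_n(H)\le(d+1)\mu(H)$, so $(\nu_n)$ is tight. Every limit point satisfies the conclusion of Lemma 5 with $\beta=1$. This is all that the proof of (a) used, so every limit point is $\mu$. Conversely, weak convergence to an absolutely continuous law is uniform over halfspaces [17].

Finally, a degenerate log-concave measure $\mu$ is a point mass or has a log-concave density on an affine subspace [3]. By (1), any $\nu$ with the same depth is carried by that point or subspace, and we can work there. In dimension one, the depth identifies the median, the distribution function to its left, and the tail function to its right. ∎

## 3. Regularity of halfspace masses

Place the origin anywhere in $\Omega$, and write
$$H_a=\{x:a\cdot x\ge1\},\qquad F(a)=\mu(H_a),\qquad\mathcal O=\{F>0\}.$$
The function $F$ is continuous on $\mathbb R^d$ and nondecreasing along rays. Also, $a\in\mathcal O$ exactly when $\partial H_a$ meets $\Omega$.

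We say that $\nabla F$ is *strictly differentiable* at $a$ if, for some matrix $B$,
$$\nabla F(b)-\nabla F(b')=B(b-b')+o(|b-b'|)\qquad(b,b'\to a).$$

**Lemma 7.** *On $\mathcal O$, the function $F$ has the locally Lipschitz gradient*
$$\nabla F(a)=|a|^{-1}\int_{\partial H_a}xf.$$
*This gradient is strictly differentiable outside a countable union of points and lines. If $d=2$, each of the lines has the form $\{a:a\cdot x=1\}$ with $x\notin\Omega$.*

In particular $a\cdot\nabla F(a)>0$, and the centroid of $f$ on $\partial H_a$ is
$$g(a)=\frac{\nabla F(a)}{a\cdot\nabla F(a)}\in\Omega.$$
Note that $g(a)\in\partial H_b$ if and only if $\nabla F(a)\cdot(b-a)=0$.

*Proof.* Parametrize hyperplanes locally as $z=t+v\cdot y$. For polynomials $p$ of degree at most two, set
$$G(v,t)=\mu\{z\ge t+v\cdot y\},\qquad I_p(v,t)=\int p(y)f(y,t+v\cdot y)\,dy.$$
On hyperplanes meeting $\Omega$, each $I_p$ is continuous by dominated convergence. Fubini's theorem gives the distributional identities
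$$\partial_tG=-I_1,\qquad\partial_{v_i}G=-I_{y_i},\qquad\partial_{v_i}I_p=\partial_tI_{y_ip}\quad(\deg p\le1).$$
The first two give the gradient formula. The third shows that every second derivative of $G$ has the form $-\partial_tI_p$. For $\mu\in\mathcal S$ these functions are continuous, and we are done.

Let $\mu\in\mathcal L$, and fix a hyperplane $\Pi$ meeting $\Omega$. After an affine change of coordinates, $\Pi=\{z=0\}$. Each $p$ is a linear combination of functions $w=(\ell_+)^2$, where $\ell$ is affine and changes sign on $\Pi\cap\Omega$. The corresponding $I_w$ are positive near $(0,0)$. They are log-concave in $t$, because marginals of log-concave functions are log-concave (Prékopa's theorem).

It follows that $\partial_tI_w$ is locally bounded, which proves the Lipschitz assertion. Moreover, suppose $I_w(0,\cdot)$ is differentiable at $0$. By concavity and continuity of $\log I_w$, the one-sided derivatives $\partial_t^\pm I_w(v,t)$ then converge to a common limit as $(v,t)\to(0,0)$. So $\nabla G$ is strictly differentiable at $\Pi$ whenever all the functions $I_w(0,\cdot)$ are differentiable at $0$.

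Consider the closed convex set $E=\{(x,s):f(x)\ge e^{-s}\}\subset\mathbb R^{d+1}$. Let $\Sigma$ be the set of its boundary points with more than one supporting hyperplane. We claim that the required differentiability holds if
$$\mathcal H^{d-1}\big(\Sigma\cap(\Pi\times\mathbb R)\big)=0.\tag{2}$$

Put $E_t=\{(y,s):(y,t,s)\in E\}$ and $W(y,s)=w(y)e^{-s}$. Choose $r>0$ and a point $o$ interior to all $E_t$ with $|t|\le2r$. Let $\rho(\omega,t)$ be the radial function of $E_t$ about $o$. Then
$$I_w(0,t)=\int_{S^{d-1}}\int_0^{\rho(\omega,t)}W(o+\kappa\omega)\kappa^{d-1}\,d\kappa\,d\omega.$$
For each $\omega$, the function $\rho(\omega,\cdot)$ is either identically infinite, or positive and concave. In the latter case $|\partial_t\rho|\le\rho/r$ for $|t|<r$. Since $s\ge c|x|-C$ on $E$, the inner integrals are uniformly Lipschitz in $t$.

A kink of $\rho(\omega,\cdot)$ at $0$ places the corresponding boundary point in $\Sigma$, by the Hahn–Banach theorem. Under (2) this happens only for a null set of $\omega$. Dominated convergence proves the claim.

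By the Anderson–Klee theorem [18, §2.2], $\Sigma$ has $\sigma$-finite $\mathcal H^{d-1}$-measure. Let $\pi$ be the projection to $\mathbb R^d$ of a finite measure equivalent to $\mathcal H^{d-1}|_\Sigma$. Then (2) says $\pi(\Pi)=0$.

The measure $\pi$ vanishes on flats of dimension at most $d-3$. So only countably many $(d-2)$-flats have positive mass. Likewise, only countably many hyperplanes of positive mass contain none of these flats. The hyperplanes $\partial H_a$ containing a given $(d-2)$-flat form a line, or the empty set, in the variable $a$. Finally, if $d=2$ and $x\in\Omega$, then $\{x\}\times\mathbb R$ meets $\partial E$ only once, so $\pi(\{x\})=0$. ∎

## 4. Proof of Proposition 6(B) when $S\subset\Omega$

We minimize $F$ over the halfspaces meeting $S$, after subtracting a small, strongly convex weight. Its exponential form is borrowed from the convexification of Carleman weights.

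Put the origin in $\operatorname{int}S$, and let $\alpha=\min_SD>0$. Then $D(0)>\alpha$, since a halfspace through $0$ can be translated to have smaller mass while still meeting $S$. Consequently,
$$\min_TF=\alpha,\qquad\text{where }T=\{a:h_S(a)\ge1\}.$$
Choose $\delta>0$ with $\alpha+2\delta<\min(\beta,D(0))$. Since $\liminf_{|a|\to\infty}F(a)\ge D(0)$, the sets
$$Q=\{F\le\alpha+2\delta\},\qquad A=\{\alpha\le F\le\alpha+2\delta\}$$
are compact. On $A$, both $F$ and $\nabla F$ are Lipschitz, and $a\cdot\nabla F(a)$ is bounded below by a positive constant.

For $|p|\le1$ let
$$\eta(a)=\varepsilon e^{M|a-p|^2}.$$
We will fix $M$ large, then $\varepsilon$ small uniformly in $p$, and finally $p$. The positive constants $c,C$ below do not depend on these choices.

Let $a$ minimize $F-\eta$ on $T\cap Q\subset A$. For small $\varepsilon$ we have $F(a)\le\alpha+\delta$ and
$$\lambda:=a\cdot\nabla(F-\eta)(a)\ge c.$$
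Thus $h_S(a)=1$, since otherwise we could shrink $a$. Take any $x\in S$ with $a\cdot x=1$. The hyperplane $\{b:b\cdot x=1\}$ lies in $T$, so
$$\nabla F(a)=\nabla\eta(a)+\lambda x.\tag{3}$$

**Step 1: quadratic separation.** We show that, for some $c'>0$,
$$F(b)=F(a)\quad\Longrightarrow\quad\nabla F(a)\cdot(b-a)\le-c'|b-a|^2.\tag{4}$$
Fix $\tau_0\in(0,1/2)$ such that $F(sb)\le F(b)+\delta$ for $b\in Q$ and $1\le s\le(1-\tau_0)^{-1}$. Given $b$ with $F(b)=F(a)$, put $\tau=b\cdot x-1$.

If $\tau<-\tau_0$, then (3) gives $\nabla F(a)\cdot(b-a)\le-c\tau_0/2$ for small $\varepsilon$. This suffices, as $Q$ is bounded.

Otherwise put $b'=b/(1+\tau)$ and $\zeta=b'-a$. Then $b'\in T$ and $x\cdot\zeta=0$, and the segment $[b,b']$ lies in $A$. Write
$$F(a)-F(b')=F(b)-F(b')=\omega\tau,\qquad\omega=\int_0^1b'\cdot\nabla F\big((1+s\tau)b'\big)\,ds.$$
We have $c\le\omega\le C$. Hence $|\tau|\le C|\zeta|$ and $|b-a|\le C|\zeta|$. Since $\nabla F$ is Lipschitz, the number
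$$\theta=\frac{a\cdot\nabla F(a)}{(1+\tau)\omega}$$
satisfies $c\le\theta\le C$ and $|\theta-1|\le C|\zeta|$. Therefore
$$\theta-1-\log\theta\le C_0|\zeta|^2,$$
with $C_0$ independent of $M,\varepsilon,p$.

Minimality of $a$ gives $\omega\tau\le\eta(a)-\eta(b')$. Put $q=2M(a-p)\cdot\zeta$. Using $b-a=(1+\tau)\zeta+\tau a$, then (3), and then $e^t\ge1+t$, we get
$$\begin{aligned}
\frac{\nabla F(a)\cdot(b-a)}{1+\tau}
&=\nabla\eta(a)\cdot\zeta+\theta\omega\tau\\
&\le\eta(a)\big[q-\theta(e^{q+M|\zeta|^2}-1)\big]\\
&\le\eta(a)\big[\theta-1-\log\theta-M|\zeta|^2\big].
\end{aligned}$$
Choosing $M=C_0+1$ proves (4).

**Step 2: choice of $p$.** We show that for almost every $p$, the minimizer $a$ avoids the exceptional set of Lemma 7. The map $\Gamma(w)=2\varepsilon Me^{M|w|^2}w$ is a diffeomorphism of $\mathbb R^d$, and (3) says
$$p=a-\Gamma^{-1}(\nabla F(a)-\lambda x).$$
Thus a given point $a$, with $x$ fixed accordingly, can be a minimizer only for $p$ on a smooth curve.

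An exceptional line meets $\{h_S=1\}$ in at most two points or in a segment. On a segment, one point $x\in S$ satisfies $a\cdot x=1$ throughout. For $d=2$ this is excluded by Lemma 7, since $S\subset\Omega$. For $d\ge3$ the corresponding $p$ lie in a locally Lipschitz image of a planar set of parameters $(a,\lambda)$, which is null.

We can therefore fix $p$ so that $\nabla F$ is strictly differentiable at $a$, with derivative $B$.

**Step 3: stability.** Taylor expansion along the $C^1$ hypersurface $\{F=F(a)\}$, together with (4), gives $e\cdot Be\ge2c'$ for unit vectors $e\perp\nabla F(a)$. We claim that for all $\tilde a$ near $a$,
$$F(b)=F(\tilde a),\ b\ne\tilde a\quad\Longrightarrow\quad\nabla F(\tilde a)\cdot(b-\tilde a)<0.\tag{5}$$
Otherwise take counterexamples $a_n\to a$ and $b_n$. By compactness and (4), $b_n\to a$. With $\zeta_n=b_n-a_n$, strict differentiability gives
$$0=\nabla F(a_n)\cdot\zeta_n+\tfrac12\zeta_n\cdot B\zeta_n+o(|\zeta_n|^2).$$
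A limit point $e$ of $\zeta_n/|\zeta_n|$ then satisfies $e\perp\nabla F(a)$ and $e\cdot Be\le0$. This contradiction proves (5).

It follows that $H_{\tilde a}$ is exposed at $g(\tilde a)$. Indeed, consider a halfspace with $g(\tilde a)$ on its boundary and mass at most $F(\tilde a)<D(0)$. It misses $0$, so it equals $H_b$ with $\nabla F(\tilde a)\cdot(b-\tilde a)=0$. Choose $s\ge1$ with $F(sb)=F(\tilde a)$. Then
$$\nabla F(\tilde a)\cdot(sb-\tilde a)=(s-1)\,\tilde a\cdot\nabla F(\tilde a)\ge0.$$
By (5), $sb=\tilde a$, and hence $s=1$.

Thus $H_a\in\mathcal V$. It supports $S$ and has mass less than $\beta$. ∎

## 5. Infinity and the boundary of the support

It remains to prove (A), and to prove (B) when $S$ meets $\partial\Omega$. Write $\ell_a(x)=(a\cdot x-1)_+$, and note that
$$x\cdot\nabla\ell_a=\ell_a+\mathbf 1_{H_a}\quad\text{a.e.}\tag{6}$$

### 5.1. The class $\mathcal S$

Take $x_0=0$ and put $m=-x\cdot\nabla f-(d+1)f$. By (6) and integration by parts, $F(a)=\int\ell_a\,m\,dx$. Therefore
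$$F(b)-F(a)-\nabla F(a)\cdot(b-a)=\int_{H_a\triangle H_b}|b\cdot x-1|\,m(x)\,dx.\tag{7}$$
Halfspaces of mass less than $\delta=\min_{K\cup\{0\}}D>0$ miss $K\cup\{0\}$. Suppose $0<F(a)<\delta$, and that another halfspace with $g(a)$ on its boundary has mass at most $F(a)$. Write it as $H_b$. The left side of (7) is nonpositive. The right side is positive, since $m>0$ on $\Omega\setminus K$ and $m=0$ off $\Omega$.

So all halfspaces of mass less than $\delta$ are visible, and hence lie in $\mathcal V$. This proves (A). For (B), take a null halfspace supporting $\overline\Omega$ at a point of $S$.

### 5.2. Small sections of log-concave measures

From now on in this section, $\mu\in\mathcal L$ and $0\in\Omega$. Put
$$J(H)=\int_{\partial H}(1+|x|^2)f.$$
Since $J(H(u,t))\to0$ uniformly as $t\to\infty$, the next lemma proves (A).

**Lemma 8.** *There is $\varepsilon_0>0$ such that every halfspace $H$ with $0\notin H$ and $J(H)<\varepsilon_0$ is visible.*

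*Proof.* Assume $\mu(H)>0$. Let $g$ be the centroid of $f$ on $\partial H$, and let $H'\ne H$ have $g$ on its boundary. Project orthogonally onto a two-dimensional subspace containing both normals. Denote the marginal density by $\bar f$, and the projections by $\bar g,\bar H,\bar H'$. There are $c,r>0$, depending only on $\mu$, such that $\bar f\ge c$ on the disc of radius $2r$ about $0$.

By Ball's theorem ([1]; [4, §2.5]), the set
$$L=\Big\{w\in\mathbb R^2:2\int_0^\infty s\bar f(\bar g+sw)\,ds\ge1\Big\}$$
is a convex body with $0$ in its interior. By polar integration, for any cone $W$ the area $|L\cap W|$ equals the $\bar f$-mass of $\bar g+W$.

Since $g$ is the centroid, the chord of $L$ through $0$ parallel to $\partial\bar H$ has the form $[-e,e]$. Moreover,
$$|e|^2=\int_{\partial\bar H}|x-\bar g|\bar f\le2\int_{\partial H}|x|f.$$
The Cauchy–Schwarz inequality now gives $(1+|g|)|e|^2\le3J(H)$.

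If $|y|\le r$ and $1\le s\le1+r/(r+|g|)$, then $|\bar g+s(y-\bar g)|\le2r$. Hence
$$2\int_0^\infty s\bar f\big(\bar g+s(y-\bar g)\big)\,ds\ge k^2,\qquad k^2:=\frac{c_1}{1+|g|},$$
where $c_1>0$ depends only on $\mu$. Thus $L$ contains the disc of radius $kr$ about $o=-k\bar g$. If $12J(H)<c_1r^2$, this disc contains $o\pm2e$.

The point $o$ lies outside $\bar H-\bar g$. Join any point of the cap $L\cap(\bar H-\bar g)$ to $o+2e$ and to $o-2e$. Both segments must meet $[-e,e]$. This shows that the cap lies in $\operatorname{conv}(\pm e,-o)$, so its reflection in $0$ lies in $\operatorname{conv}(\pm e,o)$.

On the other hand, $L$ contains $\operatorname{conv}(\pm e,o\pm2e)$. This trapezoid extends strictly beyond the latter triangle in every direction pointing out of $\bar H-\bar g$, except that of $o$. With $W=(\bar H'\setminus\bar H)-\bar g$, we conclude that
$$\mu(H')-\mu(H)=|L\cap W|-|L\cap(-W)|>0.\qquad∎$$

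### 5.3. Bodies touching the boundary

Suppose $S$ meets $\partial\Omega$. Rotate and scale so that $\Pi=\{x_d=1\}$ supports $\overline\Omega$ at a point of $S$. Let $\Phi=\Pi\cap\{f>0\}$, a convex set that may be empty. Let $t_-\le t_+$ be the minimum and maximum of $x_1$ on $S\cap\Pi$. The vectors
$$a_\kappa=\frac{e_d+\kappa e_1}{h_S(e_d+\kappa e_1)}=e_d+\kappa w_0+o(\kappa),\qquad w_0=e_1-t_+e_d,$$
define supporting halfspaces of $S$ whose masses tend to $0$ as $\kappa\downarrow0$. It suffices to prove that
$$H_{e_d+\kappa w}\text{ is visible for all small }\kappa>0\text{ and all }w\text{ near }w_0.\tag{8}$$

For every polynomial $q$, as $\kappa\downarrow0$ and $w\to w_0$,
$$\int_{\partial H_{e_d+\kappa w}}qf\longrightarrow\int_{\Phi\cap\{x_1>t_+\}}qf.\tag{9}$$
Indeed, the hyperplanes approach $\Pi$ from below where $x_1>t_+$, and from above where $x_1<t_+$. Above $\Pi$ we have $f=0$. From below, $f(y,z)\to f(y,1)$ for almost every $y$, because an upper semicontinuous log-concave function is continuous along segments from $\Omega$ to $\partial\Omega$. Dominated convergence gives (9).

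If $\Phi\cap\{x_1>t_+\}$ is null in $\Pi$, then (9) and Lemma 8 prove (8). If $\Phi\cap\{x_1<t_-\}$ is null, the same argument works with $-e_1$ in place of $e_1$. We may therefore assume that $\{x_1=t_+\}$ cuts the interior of $\Phi$ in $\Pi$. Define the convex, positively homogeneous function
$$\psi(w)=\int_\Phi(w\cdot x)_+f.$$

**Lemma 9.** *For some $C$, the function $F(a)-\psi(a-e_d)+C|a|^2$ is convex near $e_d$.*

*Proof.* Put $N=d+\log(\sup f/f(0))$. By log-concavity, $k(s)=s^{d-N}f(s\omega)$ is nonincreasing for each unit vector $\omega$. Let $\varphi\ge0$ be Lipschitz and vanish near $0$. Then
$$\int_0^\infty\big(s^N\varphi(s\omega)\big)'k(s)\,ds=\int_0^\infty s^N\varphi(s\omega)\,d(-k)(s)\ge0.$$
If the ray crosses $\Pi$ at $s_0\omega$, the drop of $k$ to zero contributes at least $s_0^d(\varphi f)(s_0\omega)$. The area element on $\Pi$ is $s_0^d\,d\omega$. Integrating over $\omega$ therefore gives
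$$\Lambda(\varphi):=\int(x\cdot\nabla\varphi+N\varphi)f\,dx-\int_\Pi\varphi f\ge0.$$
Since $\ell_a$ is convex in $a$, so is $\Lambda(\ell_a)$. By (6),
$$\Lambda(\ell_a)=F(a)+(N+1)\int\ell_af\,dx-\psi(a-e_d).$$
The integral has distributional Hessian $|a|^{-1}\int_{\partial H_a}(x\otimes x)f$, which is bounded near $e_d$. ∎

Let $a=e_d+\kappa w$ as in (8). By (9), $g(a)$ tends to the centroid $g_0$ of $f$ on $\Phi\cap\{x_1>t_+\}$. This point is interior to $\Phi$ in $\Pi$, and $w_0\cdot g_0>0$. Put
$$R(w,v)=\psi(w+v)-\psi(w)-\nabla\psi(w)\cdot v.$$
We claim that, uniformly for small $\kappa$ and $w$ near $w_0$,
$$R(w,v)\ge c\min(|v|^2,|v|)\qquad\text{for }v\perp g(a).\tag{10}$$

The remainder $R(w,v)$ is the integral of $|(w+v)\cdot x|f$ over the part of $\Phi$ where $w\cdot x$ and $(w+v)\cdot x$ have opposite signs. Take a small cube in $\Phi$, centered on $\{x_1=t_+\}$, on which $f$ is bounded below. For small $v$, each segment of the cube parallel to $e_1$ contributes at least $c(v\cdot x)^2$, where $x$ is the zero of $w\cdot x$ on that segment. These zeros span $w^\perp$. Integrating over the segments gives $R(w,v)\ge c\operatorname{dist}(v,\mathbb Rw)^2$, uniformly for $w$ near $w_0$.

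If $v\perp g(a)$, this distance is at least $c|v|$, because $w\cdot g(a)$ is bounded away from zero. This proves (10) for small $v$, and convexity in $v$ gives the rest.

Now consider halfspaces with $g(a)$ on their boundary and mass at most $F(a)$. As $(\kappa,w)\to(0,w_0)$, their limit points are null halfspaces with $g_0$ on their boundary. The only such halfspace is $H_{e_d}$. So eventually they have the form $H_{a+v}$, with $v\perp g(a)$ and $|v|$ uniformly small. By Lemma 9, homogeneity and (10),
$$0\ge F(a+v)-F(a)\ge\kappa R(w,v/\kappa)-C|v|^2\ge c\min(|v|^2/\kappa,|v|)-C|v|^2.$$
For small $\kappa$ and $|v|$ this forces $v=0$. Hence $H_a$ is exposed, proving (8).

This completes the proofs of Proposition 6 and Theorem 1. ∎

## 6. Non-uniqueness

**Lemma 10.** *Let $\mu$ be a finite measure with density $f$, and let $\varphi\in L^1$ satisfy $f+\varphi\ge0$. Suppose every halfspace $H$ with $\int_H\varphi\ne0$ satisfies*
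$$\mu(H)-\Big|\int_H\varphi\Big|>\sup_{\partial H}D_\mu.$$
*Then $f$ and $f+\varphi$ have the same depth.*

*Proof.* A minimizing halfspace for $\mu$ at $x$ keeps its mass. No halfspace with $x$ on its boundary has its mass reduced below $D_\mu(x)$. ∎

**Lemma 11.** *Let $\chi\ne0$ be a real smooth function supported in an open hemisphere. Let $h\ne0$ be a real Schwartz function on $\mathbb R$ whose moments of order less than $k$ vanish, where $k>d+1$. There is a real smooth $\varphi\ne0$ whose marginal in each direction $u$ has density*
$$\chi(u)h(t)+\chi(-u)h(-t).$$
*It has integral zero, and $\varphi$ and all its derivatives are $O(|x|^{1-k})$. If all moments of $h$ vanish, $\varphi$ is Schwartz.*

*Proof.* Define $\hat\varphi(su)=\chi(u)\hat h(s)+\chi(-u)\hat h(-s)$. Since $\hat h$ vanishes to order $k$ at $0$, the function $\hat\varphi$ is $C^{k-1}$ with rapidly decreasing derivatives. Fourier inversion gives all the assertions. ∎

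*Proof of Theorem 2.* Since $\max D_\mu<1/2$, there are $\delta>0$ and a neighborhood $U\times I$ of a halving hyperplane $(u_0,t_0)$ with the following property. Both sides of each hyperplane $\{u\cdot x=t\}$ with $(u,t)\in U\times I$ have mass greater than $\max D_\mu+\delta$.

Apply Lemma 11 with $\chi$ supported in $U$ and $h=b^{(k)}$, where $0\ne b\in C_c^\infty(I)$ and $k>N+d+1$. Then $\int_H\varphi=0$ unless $\partial H$ is one of these hyperplanes. For small $\varepsilon$, $f+\varepsilon\varphi$ is a probability density and $\|\varepsilon\varphi\|_1<\delta$. Lemma 10 applies. ∎

*Proof of Corollary 3.* (a) Let $\kappa$ be the limit, and integrate along rays. If $\kappa=\infty$, then $f$ and $\nabla f$ decrease faster than every power, so the measure is in $\mathcal S$. If $\kappa<\infty$, then $f\ge c(1+|x|)^{-\kappa-1}$. In that case some moment is infinite and Theorem 2 applies.

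(b) For $s\ge0$, $s$-concave measures are log-concave. Let $s<0$ and $N=d-1/s$. By [3], a density $f$ defines an $s$-concave measure if $f^{-1/N}$ is convex.

Write a simplex as $\bigcap_i\{l_i\le0\}$ with $l_i$ affine, and set
$$V_n=1+|x|^2/n+n\sum_i(l_i)_+^3.$$
The densities proportional to $V_n^{-N}$ converge in $L^1$ to the uniform density on the simplex. Its depth is at most $(d/(d+1))^d<1/2$, since every point has a barycentric coordinate at least $1/(d+1)$. So for large $n$, Theorem 2 applies to $f=cV_n^{-N}$.

Take $k$ sufficiently large in that proof. Then the Hessians of $(f+\varepsilon\varphi)^{-1/N}$ and $f^{-1/N}$ differ uniformly by $O(\varepsilon)$. Since $\nabla^2V_n\ge(2/n)I$, both densities are $s$-concave for small $\varepsilon$. ∎

*Proof of Theorem 4(a).* Put $q=32d$ and $t_j=q^{j+1}$ for $j\ge0$. Define $c_j$ by the entire function
$$\sum_{j\ge0}c_jz^j=\prod_{k\ge0}(1-zq^{-k}).$$
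The $c_j$ decrease faster than every power of $t_j$, and $\sum_jc_jt_j^k=0$ for every $k\ge0$. For $0\ne b\in C_c^\infty(-1,1)$, the function $h(t)=\sum_jc_jb'(t-t_j)$ is therefore Schwartz with all moments zero.

Apply Lemma 11 with $\chi$ supported where all $u_i>1/(2\sqrt d)$. The resulting Schwartz function satisfies $\int_H\varphi=0$ unless, for some $j$,
$$\partial H=\{u\cdot x=t\},\qquad u\in\operatorname{supp}\chi,\qquad|t-t_j|<1.\tag{11}$$
In that case $|\int_H\varphi|\le C|c_j|$.

Choose a Schwartz function $\rho>|\varphi|$, and put
$$\epsilon_j=C|c_j|+\int_{|x|\ge t_j/(2\sqrt d)}\rho,\qquad m_j=\sum_{k\ge j}8^{k-j+1}\epsilon_k.$$
The $m_j$ decrease faster than every power of $t_j$, and $m_j=8\epsilon_j+8m_{j+1}$. Fix a smooth probability density supported in the unit ball. Form $f$ by adding to $\rho$ its translates to all the points $\pm4\sqrt d\,t_je_i$, with weights $m_j$. Then $f$ and $f+\varphi$ are positive Schwartz functions with equal integrals.

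Each side of a hyperplane (11) contains $d$ bumps of mass $m_j$, so it has $f$-mass at least $2m_j$. Each point $x$ on the hyperplane has a coordinate with $|x_i|\ge t_j/(2\sqrt d)$. The corresponding halfspace $\{\pm x_i\ge t_j/(2\sqrt d)\}$ meets only bumps on one half-axis, with indices at least $j$. Hence
$$D_f(x)+\Big|\int_H\varphi\Big|\le\tfrac87m_j+\epsilon_j<2m_j.$$
Apply Lemma 10 and normalize. ∎

*Proof of Theorem 4(b).* Write $x=(y,z)\in\mathbb R^{d-1}\times\mathbb R$. Let $y_1,\dots,y_d$ be the vertices of a simplex in $\mathbb R^{d-1}$ that has centroid $0$ and contains the ball of radius $100$ about $0$. Put $p_i=(y_i,0)$.

Let $\lambda$ be the probability measure with density proportional to $e^z$ on $Y=\{|y|\le1,\ 1\le z\le5\}$. Let $\mu_i$ be the law of
$$p_i+\eta U^2(\theta W,-1),$$
where $U$ and $W$ are independent and uniform on $[0,1]$ and on the unit ball of $\mathbb R^{d-1}$. The parameters $0<\eta,\theta<1/4$ will be small. These measures are absolutely continuous and compactly supported.

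Let $B$ be the closed ball of radius $1/2$ about $(0,3)$. There is a smooth $\varphi\ne0$ supported in $B$ such that
$$\int_H\varphi=0\quad\text{if }\partial H\text{ misses }B\text{ or contains some }p_i.\tag{12}$$
To construct it, use the map $(y,z)\mapsto(y/z,1/z)$. It sends hyperplanes through $p_i$ that meet $B$ to hyperplanes parallel to $(y_i,1)$. Pull back the signed measure with density $\prod_i\partial_{(y_i,1)}b$, where $b\ne0$ is smooth and supported in the image of $B$.

Set $\mu^\varepsilon=\lambda+\sum_i\mu_i+\varepsilon\varphi\,dx$, with $|\varepsilon\varphi|$ at most half the density of $\lambda$. We show that for all small $\varepsilon$, including $0$, every minimizing halfspace of $\mu^\varepsilon$ is of a type listed in (12). This implies that the depth does not depend on $\varepsilon$.

First, the depth of $\mu^\varepsilon$ is at most $1$. For points with $z>0$, use an upper horizontal halfspace. The set $\{z\le0\}$ is covered by the halfspaces $\{z\le\delta(d\,l_i(y)-1)\}$, where the $l_i$ are the barycentric coordinates. Choose $\delta>0$ small and then $\eta$ small. The $i$-th halfspace then misses $Y$ and the supports of all $\mu_j$ with $j\ne i$, so its mass is at most $1$.

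Let $H=H(u,s)$ be minimizing at a point of its boundary, and suppose $\partial H$ meets $B$. Then $\mu^\varepsilon(H\cap Y)\ge c_0$, where $c_0>0$ depends only on $d$. Thus
$$\mu_i(H)\le1-c_0\quad\text{for every }i.\tag{13}$$
In particular $u\cdot p_i\le s+2\eta\le4$ for all $i$. Writing $u=(u',u_d)$, we obtain $|u'|\le0.04$. Averaging over $i$ gives $s\ge-2\eta$, which forces $u_d>0$. Therefore
$$H=\{z\ge t+v\cdot y\},\qquad|v|\le0.05,\qquad2<t+v\cdot y<4\ \text{ for }|y|\le1.$$
Near this halfspace,
$$\lambda(H)=c\int_{|y|\le1}(e^5-e^{t+v\cdot y})\,dy.$$
Its Hessian in $(v,t)$ is at most $-c_1I$, where $c_1>0$ depends only on $d$.

Suppose that no $\tau_i=-t-v\cdot y_i$ vanishes. If $\tau_i<0$, then $\mu_i(H)=0$ locally. If $\tau_i>0$ and $\theta$ is small, (13) gives $\tau_i<\eta(1-\theta)$. Locally, then,
$$\mu_i(H)=\sqrt{\tau_i/\eta}\;k(v),\qquad k(v)=\mathbb E(1+\theta v\cdot W)^{-1/2}.$$
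Along any unit-speed line in $(v,t)$,
$$\frac{\mu_i(H)''}{\mu_i(H)}=-\frac{(\tau_i')^2}{4\tau_i^2}+\frac{\tau_i'k'}{\tau_ik}+\frac{k''}{k}\le\Big(\frac{k'}k\Big)^2+\frac{k''}k\le C\theta^2.$$
The Hessian of $\int_H\varepsilon\varphi$ is $O(\varepsilon)$. So for small $\theta$ and $\varepsilon$, the mass $\mu^\varepsilon(H)$ is locally strictly concave in $(v,t)$. It cannot have a minimum on the $(d-1)$-dimensional affine space of hyperplanes through a given point.

Hence some $\tau_i=0$, that is, $p_i\in\partial H$. Dividing $\mu^0$ and $\mu^\varepsilon$ by $d+1$ completes the proof. ∎

**Remark 12.** The criterion of [15], in the form quoted in [10], needs an additional hypothesis when the competing measure is arbitrary. We have not used it.

Let $f$ be the product of two standard Cauchy densities. Since $u\cdot X$ has the law of $\|u\|_1X_1$, the depth regions are squares, and the depth is attained by coordinate halfplanes. Every halfplane supporting the region of level $\beta$ has mass $\beta$. So all Dupin floating bodies exist.

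Define $\varphi$ by $\hat\varphi(\xi)=-\xi_1^2\xi_2^2|\xi|^{-2}e^{-|\xi|^2/2}$. This is a fourth derivative of the logarithmic potential of a Gaussian, so $\varphi=O(|x|^{-4})=O(f)$. For small $\varepsilon>0$, $f+\varepsilon\varphi$ is an even probability density, and
$$\int_{H(u,t)}\varphi=u_1^2u_2^2\,\frac{te^{-t^2/2}}{\sqrt{2\pi}}.$$
This is nonnegative for $t\ge0$ and zero for coordinate halfplanes. Halfplanes containing $0$ retain mass at least $1/2$. Hence $f$ and $f+\varepsilon\varphi$ have the same depth.

For background on the halfspace depth and its empirical version, see [6, 15].
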